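\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title[A short proof of Horozov's theorem]
{A short proof of Horozov's theorem on vector orthogonal polynomials with Bochner's property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The polynomials of Hermite, Laguerre, Charlier, Meixner and Kravchuk belong to a large family constructed by E.~Horozov. He proved that each system in this family consists of eigenfunctions of a differential or difference operator, satisfies a recurrence of fixed length, and has ladder operators and a Rodrigues formula. His proof uses automorphisms of non-commutative algebras and bispectral anti-isomorphisms.

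We derive the whole theorem from one identity, obtained by subtracting two equations and cancelling a common factor. Read in one direction, the identity is the recurrence. Read in the other, it is a closed formula for the raising operator. The argument covers all degrees and all values of the parameters at once, in both the continuous and the discrete case.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The aim of this paper is to simplify the proof of the main result of \cite{Ho}. We begin with the problem from which that result comes.

By Bochner's theorem \cite{Bo}, orthogonal polynomials that are eigenfunctions of a second order differential operator must be classical. For monic polynomials $P_n(x)$, $\deg P_n=n$, orthogonality amounts to the case $m=1$ of the relation
\begin{equation}\label{vop}
xP_n=P_{n+1}+\sum_{j=0}^{m}\gamma_j(n)P_{n-j},
\end{equation}
with $\gamma_m(n)\neq0$ for $n\ge m$. (Polynomials with a negative index are zero throughout.) For general $m$ the same condition describes the vector orthogonal polynomials (VOP) of Van Iseghem \cite{VI} and Maroni \cite{Ma}. The generalized Bochner problem asks for systems that satisfy \eqref{vop} and are also eigenfunctions of a differential or difference operator in $x$.

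After treating special cases in \cite{Ho1,Ho2}, Horozov found the following solutions. Take polynomials $R$ and $q$ of degrees $d\ge0$ and $l\ge1$, with $q(0)=0$, and put
\[
H=x\partial_x,\qquad G=R(H)\partial_x,\qquad P_n=e^{q(G)}x^n .
\]
His main theorem \cite[Theorem 4.2]{Ho} says that the $P_n$ are eigenfunctions of $H+q'(G)G$, satisfy \eqref{vop} with $m=ld+l-1$, and have differential ladder operators and a Rodrigues formula. Its discrete version is \cite[Theorem 5.5]{Ho}. These systems have since become central to the classification of the solutions \cite{HST,Ca}. The difficulty lies in two finiteness statements: the recurrence has bounded length, and the raising operator has finite order.

Our method can be seen in full on the monic Laguerre polynomials $P_n=e^{-G}x^n$, where $G=(H+\alpha+1)\partial_x$. With $S(z)=z(z+\alpha)$ we have
\[
(H-n)P_n=GP_n=S(n)P_{n-1},\qquad xG=S(H).
\]
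Apply $H-n-1$ to the two polynomials that we want to compare:
\[
(H-n-1)\,xP_n=S(H)P_n,\qquad (H-n-1)P_{n+1}=S(n+1)P_n .
\]
Now $S(H)-S(n+1)=(H-n-1)(H+n+1+\alpha)$, and $H-n-1$ is injective on polynomials of degree at most $n$. Subtracting and cancelling gives
\[
xP_n-P_{n+1}=(H+n+1+\alpha)P_n=(2n+1+\alpha)P_n+n(n+\alpha)P_{n-1}.
\]
The general case is no longer. With $S(z)=zR(z-1)$, the same subtraction gives
\begin{equation}\label{idea}
P_{n+1}=xP_n+\frac{S(H)-S(n+1)}{H-(n+1)}\;q'(G)P_n ,
\end{equation}
where the fraction is a polynomial in $H$ and $n$. The differential equation lets us eliminate either of these two. Eliminating $H$ gives the recurrence, and eliminating $n$ gives the raising operator.

Let us compare this with earlier arguments. The proof in \cite{Ho} introduces a subalgebra of the Weyl algebra, an algebra of difference operators in $n$, and an anti-isomorphism between them. An induction on iterated commutators, which tracks degrees in both $H$ and $G$, shows that $\ad_{q(G)}$ is locally nilpotent. The automorphism $e^{\ad_{q(G)}}$ is then carried over to the variable $n$ by the method of \cite{BHY}. The sequel \cite{Ho3} relies on that proof. We need none of these steps, and local nilpotency becomes a consequence of \eqref{idea}. For the operators $x\partial_x+x^i\partial_x^k$ in Horozov's class there is also a proof by Chu--Vandermonde summation \cite{ABST}.

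The closest earlier result is due to Castillo. In our notation, his expression for the recurrence operator in \cite[Theorem 1.4]{Ca} reads
\begin{equation}\label{cas}
xP_n=S(n+1)^{-1}S(H)P_{n+1}.
\end{equation}
Thus the relation $xG=S(H)$ and the banded action of $H$ on the $P_n$, both of which we use, are already combined there. When $S(n+1)\ne0$, formula \eqref{cas} gives a recurrence at once, and it can be rearranged into \eqref{idea}. To obtain the full theorem from it, however, one must still treat the indices with $S(n+1)=0$, show that the denominator cancels from the coefficients, and produce a differential raising operator. A passage from large $n$ to all $n$ is provided by \cite[Lemma 2.6]{Ca}, through a commutator identity on the dual space. For the ladder operators \cite{Ca} cites \cite{Ho}. Our simplification is to divide by the operator $H-n-1$, which is always possible, instead of the number $S(n+1)$. A single cancellation then settles all three points.

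Some other ingredients are also known. For $R=1$, formula \eqref{idea} is the standard recurrence for Appell polynomials \cite{Ro}, and its Laguerre case is classical. The operators $x,H,G$ generate a generalized Weyl algebra, and automorphisms of the type $e^{\ad_{q(G)}}$ were studied by Bavula and Jordan \cite{BJ}. In the commutative analogue, the surface $xy=S(z)$, the corresponding automorphisms are written with a difference quotient of $S$; see \cite{ML}. The contribution of this paper is the direct derivation of \eqref{idea} and its use to prove the entire theorem.

The paper has three parts. Part \ref{I} contains the proof, which uses no outside results. Part \ref{II} reads off Horozov's theorem in its continuous and discrete forms. Part \ref{III} recovers some explicit recurrences.

\part{Theory}\label{I}

\section{Algebraic construction}\label{AC}

\subsection{The polynomial system}
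Let $\F$ be a field of characteristic $0$, and let $\psi_0,\psi_1,\ldots\in\F[x]$ be monic polynomials with $\deg\psi_n=n$. Later $\psi_n$ will be $x^n$ or a falling factorial. Fix $R,q\in\F[z]$ of degrees $d\ge0$ and $l\ge1$, with $q(0)=0$. Define linear operators on $\F[x]$ by
\[
Y\psi_n=\psi_{n+1},\qquad Z\psi_n=n\psi_{n-1},\qquad H=YZ,\qquad G=R(H)Z,
\]
and put $S(z)=zR(z-1)$. Then $H\psi_n=n\psi_n$ and $G\psi_n=S(n)\psi_{n-1}$, so that
\begin{equation}\label{rel}
HY=Y(H+1),\qquad YG=S(H).
\end{equation}
Since $G$ lowers degrees, every formal power series in $G$ acts on $\F[x]$. Put
\[
P_n=e^{q(G)}\psi_n,\qquad L=H+q'(G)G,\qquad M=e^{q(G)}Ye^{-q(G)} .
\]
The polynomial $P_n$ is monic of degree $n$.

\begin{lemma}\label{easy}
For all $n\ge0$,
\[
GP_n=S(n)P_{n-1},\qquad MP_n=P_{n+1},\qquad LP_n=nP_n .
\]
\end{lemma}

\begin{proof}
The first formula holds because $G$ commutes with $e^{q(G)}$, and the second holds by the definition of $M$. As $G^k\psi_n$ is a multiple of $\psi_{n-k}$, we have $(n-H)G^k\psi_n=kG^k\psi_n$. Hence $(n-H)f(G)\psi_n=Gf'(G)\psi_n$ for every power series $f$. Taking $f=e^q$ gives the third formula.
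\end{proof}

\subsection{The main identity}
Write $S(z)=\sum_k s_kz^k$. Its difference quotient
\[
U(z,w)=\frac{S(z)-S(w)}{z-w}=\sum_{\substack{i,j\ge0\\ i+j\le d}}s_{i+j+1}z^iw^j
\]
is a polynomial of degree $d$.

\begin{lemma}\label{key}
For all $n\ge0$,
\begin{equation}\label{main}
P_{n+1}-YP_n=U(H,n+1)\,q'(G)P_n .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{easy} and \eqref{rel},
\begin{align*}
(H-n-1)P_{n+1}&=-q'(G)GP_{n+1}=-S(n+1)\,q'(G)P_n,\\
(H-n-1)YP_n&=Y(H-n)P_n=-YG\,q'(G)P_n=-S(H)\,q'(G)P_n .
\end{align*}
Subtracting, we see that the two sides of \eqref{main} have the same image under $H-n-1$. Both sides have degree at most $n$. On such polynomials $H$ has only the eigenvalues $0,\ldots,n$, so $H-n-1$ is injective there.
\end{proof}

\begin{theorem}\label{abstract}
{\rm(i)} The operator $M$ is a polynomial in $Y,H,G$, namely
\begin{equation}\label{raise}
M=Y+\sum_{i+j\le d}s_{i+j+1}\,H^i\,q'(G)\,(L+1)^j .
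\end{equation}

{\rm(ii)} There are polynomials $c_j$ such that, for all $n\ge0$,
\begin{equation}\label{rec}
YP_n=P_{n+1}+\sum_{j=0}^{ld+l-1}c_j(n)\,G^jP_n .
\end{equation}
Here $G^jP_n=S(n)S(n-1)\cdots S(n-j+1)\,P_{n-j}$.
\end{theorem}

\begin{proof}
(i) Since $(L+1)P_n=(n+1)P_n$, identity \eqref{main} says that the two sides of \eqref{raise} agree on the basis $\{P_n\}$.

(ii) The formula for $G^jP_n$ follows from Lemma \ref{easy}. Applying $H=L-q'(G)G$ to this multiple of $P_{n-j}$ gives
\begin{equation}\label{band}
H\,G^jP_n=\bigl(n-j-q'(G)G\bigr)G^jP_n .
\end{equation}
So $H$ turns an expression $f(G)P_n$, where the coefficients of the polynomial $f$ are polynomials in $n$, into another such expression, and raises $\deg f$ by at most $l$. On the right side of \eqref{main} we start from $f=q'$, of degree $l-1$, and apply $H$ at most $d$ times.
\end{proof}

\subsection{The automorphism}
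Both finiteness statements are now proved. In \cite{Ho} the raising operator is written as $\sigma_q(Y)$, where $\sigma_q=\sum_k\ad_{q(G)}^k/k!$ and $\ad_A(B)=AB-BA$. The next statement serves only to match that definition with ours.

\begin{corollary}\label{aut}
For each $A$ in the algebra generated by $Y,H,G$, the series $\sigma_q(A)$ terminates and equals $e^{q(G)}Ae^{-q(G)}$. In particular $\sigma_q(H)=L$ and $\sigma_q(Y)=M$.
\end{corollary}

\begin{proof}
For $p\in\F[x]$ and $t\in\F$, multiplying out the exponentials gives
\[
e^{tq(G)}Ae^{-tq(G)}p=\sum_{k\ge0}\frac{t^k}{k!}\,\ad_{q(G)}^k(A)\,p ,
\]
with finitely many nonzero terms. Apply Lemma \ref{easy} and \eqref{raise} with $tq$, $t\ne0$, in place of $q$. The left side is $Gp$ for $A=G$, it is $(H+tq'(G)G)p$ for $A=H$, and it has degree at most $d+1$ in $t$ for $A=Y$. Since $\F$ is infinite, $\ad_{q(G)}^{d+2}$ kills the three generators. By the Leibniz rule, each $A$ is killed by some power of $\ad_{q(G)}$. Now put $t=1$.
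\end{proof}

\part{Applications}\label{II}

\section{Continuous VOP}\label{con}

Take $\psi_n=x^n$. Then $Y=x$, $Z=\partial_x$, $H=x\partial_x$ and $G=R(x\partial_x)\partial_x$.

\begin{theorem}[{Horozov \cite[Theorem 4.2]{Ho}}]\label{thc}
For the system $P_n=e^{q(G)}x^n$ and every $n\ge0$ the following hold.
\begin{enumerate}
\item[(i)] $LP_n=nP_n$, where $L=q'(G)G+x\partial_x$.
\item[(ii)] With coefficients $\gamma_j(n)$ that are polynomials in $n$,
\[
xP_n=P_{n+1}+\sum_{j=0}^{ld+l-1}\gamma_j(n)P_{n-j}.
\]
\item[(iii)] $G$ and $M=\sigma_q(x)$ are differential operators of finite order with polynomial coefficients, and
\[
GP_n=nR(n-1)P_{n-1},\qquad MP_n=P_{n+1}.
\]
\item[(iv)] $P_n=M^n1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{easy} gives (i) and the two relations in (iii). Then (iv) follows from $P_0=1$. Statement (ii) is \eqref{rec}. The description of $M$ is given by \eqref{raise} and Corollary \ref{aut}.
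\end{proof}

\begin{remark}
The proof also gives the last coefficient. Let $r$ and $a$ be the leading coefficients of $R$ and $q'$, and let $m=ld+l-1$. Only the term $rH^d$ of $U(H,n+1)$ contributes to $G^m$. By \eqref{band}, each factor $H$ multiplies the leading coefficient by $-a$. Therefore
\[
\gamma_m(n)=r(-a)^{d+1}S(n)S(n-1)\cdots S(n-m+1).
\]
So for $m\ge1$, the condition $\gamma_m(n)\neq0$ holds for all $n\ge m$ exactly when $R$ has no root in $\{0,1,2,\ldots\}$. Compare \cite[Theorem 1.1]{Ca}.
\end{remark}

\section{Discrete VOP}\label{dis}

As in \cite{Ho}, let $Df(x)=f(x+1)$, $\Delta=D-1$, $\nabla=D^{-1}-1$ and $g=xD^{-1}$. Take $\psi_n=(x)_n=x(x-1)\cdots(x-n+1)$. Since $g\psi_n=\psi_{n+1}$ and $\Delta\psi_n=n\psi_{n-1}$, we have
\[
Y=g,\qquad Z=\Delta,\qquad H=-x\nabla=x-g,\qquad G=R(-x\nabla)\Delta .
\]

\begin{theorem}[{Horozov \cite[Theorem 5.5]{Ho}}]\label{thd}
For the system $P_n=e^{q(G)}(x)_n$ and every $n\ge0$ the following hold.
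\begin{enumerate}
\item[(i)] $LP_n=nP_n$, where $L=q'(G)G-x\nabla$.
\item[(ii)] With coefficients $\gamma_j(n)$ that are polynomials in $n$,
\[
xP_n=P_{n+1}+\sum_{j=0}^{m}\gamma_j(n)P_{n-j},
\]
where $m=l$ if $d=0$, and $m=ld+l-1$ otherwise.
\item[(iii)] $G$ and $M=\sigma_q(g)$ are difference operators of finite order with polynomial coefficients, and
\[
GP_n=nR(n-1)P_{n-1},\qquad MP_n=P_{n+1}.
\]
\item[(iv)] $P_n=M^n1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statements (i), (iii) and (iv) again come from Lemma \ref{easy}, \eqref{raise} and Corollary \ref{aut}. For (ii), the relation $x=Y+H$ gives
\[
xP_n=YP_n+nP_n-q'(G)GP_n .
\]
Substituting \eqref{rec}, we obtain the recurrence with $m=\max(ld+l-1,\,l)$, which is the stated value.
\end{proof}

\begin{remark}
In \cite[Theorem 5.5]{Ho} the raising operator is printed as $\sigma(x)$. It has to be read as $\sigma(g)$, because $\sigma_q(x)=M+L$ sends $P_n$ to $P_{n+1}+nP_n$.
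\end{remark}

\part{Examples}\label{III}

\section{Elementary examples}\label{ee}

\begin{example}
Let $q(z)=\rho z^l$ and put $(\delta f)(w)=f(w)-f(w-l)$. Newton's interpolation formula for $S$ at the nodes $w,w-l,w-2l,\ldots$ gives
\[
U(z,w)=\sum_{k=1}^{d+1}\frac{(\delta^kS)(w)}{k!\,l^k}\prod_{i=1}^{k-1}(z-w+il).
\]
By \eqref{band}, $(H-n-1+il)\,G^{il-1}P_n=-\rho l\,G^{(i+1)l-1}P_n$. Since $q'(G)=\rho l\,G^{l-1}$, identity \eqref{main} becomes
\begin{equation}\label{mono}
YP_n=P_{n+1}+\sum_{k=1}^{d+1}\frac{(-\rho)^k}{k!}\,(\delta^kS)(n+1)\,G^{kl-1}P_n .
\end{equation}
For $\rho=l=1$ and $Y=x$ this is the explicit recurrence of \cite[Theorem 4.1]{Ho}. For general $l$ it corresponds to the formula for these automorphisms in \cite{BJ}.
\end{example}

\begin{example}
In the continuous case let $R(z)=z-1$ and $q(z)=z^2/2$. Then $L=x\partial_x+x^2\partial_x^4$ and $S(z)=z(z-2)$. Here $(\delta S)(n+1)=4(n-1)$ and $\delta^2S=8$, so \eqref{mono} reads
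\begin{align*}
xP_n={}&P_{n+1}-2n(n-1)(n-2)P_{n-1}\\
&+n(n-1)(n-2)^2(n-3)(n-4)P_{n-3}.
\end{align*}
This agrees with \cite[Example 2.3]{ABST}.
\end{example}

\begin{example}
In the discrete case let $R(z)=z+\beta$ and $q(z)=\mu z$. Identity \eqref{main} reads $P_{n+1}=(x-H)P_n+\mu(H+n+\beta)P_n$. Eliminating $H$ by \eqref{band}, we get
\[
xP_n=P_{n+1}+\bigl((1-\mu)n-\mu(n+\beta)\bigr)P_n-\mu(1-\mu)\,n(n+\beta-1)P_{n-1}.
\]
For $\mu=c/(c-1)$ this is the monic Meixner recurrence. For $\mu=p$ and $\beta=-N$ it is the monic Kravchuk recurrence; see \cite{KLS}. In the Kravchuk case $S(N+1)=0$. Thus an index at which one cannot divide by $S(n+1)$ occurs already for a classical system, and Lemma \ref{key} covers it like any other.
\end{example}

\end{document}
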